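\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\p{\partial}
\def\lam{\lambda}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On bounded ancient solutions to the Navier-Stokes equations and singularities of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koch, Nadirashvili, Seregin and \v{S}ver\'ak conjectured that \textit{bounded mild ancient solutions of the 3D Navier-Stokes equations are constants}. We study the conjecture for solutions with length scale $|t|^\gamma$, $\frac12<\gamma\le1$, whose Reynolds number tends to infinity as $t\to-\infty$. Under an outgoing condition on the particle trajectories, we prove that the conjecture fails in this class if and only if the Euler equations have a finite time singularity in the same class. In particular, every smooth outgoing self-similar Euler singularity with $\frac12<\gamma\le1$ generates a counterexample, whether or not it is stable. The equivalence also holds among axially symmetric flows. For these we prove the Liouville theorem in the class when the circulation grows more slowly than $|t|^{2\gamma-1}$. We do not decide whether such Euler singularities exist.
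\end{abstract}

\section{Introduction}

Liouville theorems enter regularity theory through rescaling. A solution of a parabolic equation, magnified near a point where it is large, converges to a bounded solution defined for all negative times. If all such ancient solutions are constants, the possible singularities are severely restricted. For the Navier-Stokes equations this approach was developed in \cite{KNSS,SS}, where the following conjecture appears: \textit{every bounded mild ancient solution in three dimensions is a constant}. It is open even for axially symmetric flows.

Let us recall what is known. The conjecture was proved in \cite{KNSS} for planar flows, for axially symmetric flows without swirl, and for axially symmetric flows with $|v|\le C/r$, where $r$ is the distance to the axis. The last condition was relaxed to a bound in $BMO^{-1}$ in \cite{LZ}. Conditions on the decay of the circulation $\Gamma=rv_\theta$ were treated in \cite{LZZ}. Lei, Ren and Zhang \cite{LRZ} proved the conjecture for axially symmetric solutions which are periodic along the axis and have bounded $\Gamma$. Steady periodic flows were studied in \cite{BGWX}. In the opposite direction, Albritton and Barker \cite{AB} showed that Type I singularities of the Navier-Stokes equations exist if and only if there is a nontrivial bounded ancient solution with Type I decay.

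Type I decay means that the Reynolds number stays bounded as $t\to-\infty$. A merely bounded solution may have velocity $|t|^{\gamma-1}$ and length scale $|t|^\gamma$ for any $\frac12<\gamma\le1$, and then its Reynolds number $|t|^{2\gamma-1}$ is unbounded. In this work we show that in this range the conjecture is tied to the Euler equations, in the way that \cite{AB} ties the case $\gamma=\frac12$ to the Navier-Stokes equations. For these exponents viscosity dominates an Euler singularity near the singular time, so the singularity is not expected to survive. We use it in the remote past instead, where viscosity is negligible.

We now state the results. The Navier-Stokes and Euler equations for a divergence free field $v$ on $\R^3$ are written as
\begin{align}
\p_tv+\P\nabla\cdot(v\otimes v)&=\Delta v,\label{NS}\\
\p_tv+\P\nabla\cdot(v\otimes v)&=0,\label{E}
\end{align}
where $\P$ is the Leray projection. Splitting the symbol into low and high frequencies gives
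\begin{equation}\label{kernel}
\P\nabla\cdot F=K_0*F+K_1*\Delta F,\qquad K_0,K_1\in L^1(\R^3).
\end{equation}
So both equations make sense for smooth fields with bounded derivatives, and they exclude the parasitic solutions $v=a(t)$. The bounded mild ancient solutions of \cite{KNSS} are exactly the smooth solutions of \eqref{NS} on $\R^3\times(-\infty,t_0]$ which are bounded together with their derivatives. After a time translation we always take $t_0<0$.

Fix $\gamma\in(\frac12,1]$ and introduce the similarity variables
\begin{equation}\label{sim}
v(x,t)=|t|^{\gamma-1}U(y,s),\qquad y=\frac{x}{|t|^\gamma},\qquad s=-\ln|t|.
\end{equation}
In these variables the particles move with velocity $W=\gamma y+U$. Let $\Phi_{s,s'}$ be the flow of $W$ from time $s'$ to time $s$. We say that $v$ is of \textit{class $\cC_\gamma$} on a time interval if, on the corresponding interval of $s$,
\begin{itemize}
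\item[(A1)] $\sup_s\big(\|U\|_{L^\infty}+\|\nabla^2U\|_{H^m}\big)<\infty$ for every $m$;
\item[(A2)] $\nabla U(y,s)\to0$ as $|y|\to\infty$, uniformly in $s$;
\item[(A3)] there is $\sigma_0>0$ such that $|D\Phi_{s+\sigma_0,s}(y)\xi|\ge2|\xi|$ for all $y,s,\xi$.
\end{itemize}
Conditions (A1) and (A2) follow from the scale invariant bounds
\[
|\nabla^kv(x,t)|\le C_k|t|^{\gamma-1}\big(|x|+|t|^\gamma\big)^{-k},\qquad k\ge0 .
\]
The outgoing condition (A3) says that material line elements contract more slowly than the length scale $|t|^\gamma$. It holds, for instance, if the eigenvalues of the strain tensor are at least $-\gamma'/|t|$ for some $\gamma'<\gamma$. No self-similarity is assumed.

Our main result is the following.

\begin{thm}\label{thmain}
Let $\frac12<\gamma\le1$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The Navier-Stokes equations have a non-constant bounded mild ancient solution of class $\cC_\gamma$ on some interval $(-\infty,t_0]$.
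\item[(b)] The Euler equations have a solution of class $\cC_\gamma$ on some interval $[t_0,0)$ whose vorticity is unbounded as $t\to0$.
\end{itemize}
They are also equivalent when both solutions are required to be axially symmetric.
\end{thm}

Thus a proof of the conjecture, in its general or its axially symmetric form, would be a regularity theorem for the Euler equations. For self-similar solutions, (A3) reduces to a condition at the stagnation points, and the conclusion is more precise.

\begin{thm}\label{thss}
Let $\frac12<\gamma\le1$, and let $v_E=|t|^{\gamma-1}U(x/|t|^\gamma)$ solve \eqref{E} for $t<0$, where $U$ is not constant and $|\nabla^kU(y)|\le C_k(1+|y|)^{-k}$ for all $k\ge0$. Suppose that at each zero of $\gamma y+U(y)$, all eigenvalues of $\gamma I+\nabla U$ have positive real part. Then for any $\lam<2\gamma-1$ there is a non-constant bounded mild ancient solution $v$ of \eqref{NS} such that, as $t\to-\infty$,
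\[
|t|^{1-\gamma}\|v-v_E\|_{L^\infty}+|t|\,\|\nabla(v-v_E)\|_{L^\infty}\le C|t|^{-\lam}.
\]
If $U$ is axially symmetric, so is $v$.
\end{thm}

The hypothesis at the stagnation points is a strict form of the local outgoing property of Constantin, Ignatova and Vicol \cite{CIV1}. They proved that smooth outgoing profiles must have $\gamma\ge\frac12$. By Theorem \ref{thss}, the conjecture would also remove the interval $(\frac12,1]$.

These theorems do not settle the conjecture. To our knowledge, it is not known whether (b) holds for any $\gamma\in(\frac12,1]$. The self-similar singularities of \cite{El,Ch,SWZZ} have profiles which are not smooth and which grow at infinity. The smooth Euler singularity of \cite{OAI} is built by a different, multiscale mechanism.

Let us describe the proof. The implication from (a) to (b) is a compactness argument. Euler limits of Navier-Stokes solutions were used in this way in \cite{Se,CIV2}. The converse is the main point. The viscous term forces the linearized Euler equation at the relative rate $|t|^{1-2\gamma}$. The Euler solution may be much more unstable than this rate, and its linearization depends on time in an arbitrary bounded way. We first show that the essential growth rate of the linearization is at most $\frac32\gamma-1$, which is less than $2\gamma-1$. The damping of high derivatives by an outgoing flow is familiar from the theory of implosions \cite{MRRS}. Here it is combined with a metric adapted to the flow and with an estimate at spatial infinity. Next we replace the given singularity by a typical point of its limit set. For such a point the multiplicative ergodic theorem lets us solve the linearized equation from $t=-\infty$ with an arbitrarily small loss in the rate. Iterating, we obtain approximate solutions whose error beats every instability, in the spirit of Grenier \cite{Gr}. A crude energy estimate then gives an exact solution.

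Our last result shows that the axially symmetric solutions in Theorem \ref{thmain} must have unbounded circulation. It needs neither (A3) nor periodicity. Its proof is the counterpart, for ancient solutions, of the regularity argument in \cite{CIV2}.

\begin{thm}\label{thaxi}
Let $\frac12<\gamma\le1$, and let $v$ be an axially symmetric bounded mild ancient solution satisfying {\rm(A1)} and {\rm(A2)}. Suppose that for every $R>0$,
\begin{equation}\label{Gsmall}
\sup_{|x|\le R|t|^\gamma}|\Gamma(x,t)|=o\big(|t|^{2\gamma-1}\big)\qquad\text{as }t\to-\infty .
\end{equation}
Then $v=ce_z$ for a constant $c$.
\end{thm}

Condition \eqref{Gsmall} holds if $|\Gamma|\le C(1+|x|)^\delta$ with $\delta<2-1/\gamma$, and in particular if $\Gamma$ is bounded. By (A1) it always holds with $O$ in place of $o$. Hence a bound on $\Gamma$, as assumed in \cite{LRZ}, is not only a convenience. Replacing $o$ by $O$ in \eqref{Gsmall} would exclude all axially symmetric Euler singularities of class $\cC_\gamma$.

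The paper is organized as follows. Section 2 constructs the limit set and an ergodic measure on it. Section 3 contains the energy estimates for the linearized Euler equation, and Section 4 solves that equation from $s=-\infty$. Theorem \ref{thmain} is proved in Section 5, and Theorems \ref{thss} and \ref{thaxi} in Section 6.

\section{Limits in the similarity variables}

Throughout the paper we write
\[
\mu=2\gamma-1,\qquad \beta=\tfrac32\gamma-1,\qquad\text{so that}\quad \mu>\max\{\beta,0\}.
\]
In the variables \eqref{sim}, the equations for $U$ and $\Omega=\curl U$ are
\begin{align}
\p_sU+(1-\gamma)U+\gamma y\cdot\nabla U+\P\nabla\cdot(U\otimes U)&=\nu\Delta U,\label{eqU}\\
\p_s\Omega+\Omega+W\cdot\nabla\Omega-\Omega\cdot\nabla U&=\nu\Delta\Omega,\label{eqO}
\end{align}
with $\nu=e^{\mu s}$ for \eqref{NS} and $\nu=0$ for \eqref{E}. The physical vorticity is $e^s\Omega$. By (A1), all spatial derivatives of $U$ are bounded, and $\nabla\Omega$ is bounded in $W^{m,3}$ for every $m$.

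Put $\varphi_U(s)=\|\nabla U(\cdot,s)\|_{L^\infty}$. The maximum principle for the vorticity gives, for $s'<s$,
\begin{equation}\label{maxp}
e^s\|\Omega(s)\|_{L^\infty}\le e^{s'}\|\Omega(s')\|_{L^\infty}\exp\int_{s'}^s\varphi_U .
\end{equation}
A Littlewood-Paley decomposition gives, for every integer $n\ge1$,
\[
\varphi_U\lesssim2^{-n}\big(\|U\|_{L^\infty}+\|\nabla^2U\|_{L^\infty}\big)+n\|\Omega\|_{L^\infty}.
\]
Hence, under (A1),
\begin{equation}\label{interp}
\varphi_U(s)\le C\|\Omega(s)\|_{L^\infty}^{1/2}.
\end{equation}

\begin{lem}\label{lemavg}
Assume {\rm(A1)}, and let $s_0=-\ln|t_0|$.

{\rm(i)} If $v$ is a non-constant bounded mild ancient solution on $(-\infty,t_0]$, then
\[
\liminf_{n\to\infty}\frac1n\int_{s_0-n}^{s_0}\varphi_U\ge1 .
\]

{\rm(ii)} If $v$ solves \eqref{E} on $[t_0,0)$, then $\curl v$ is unbounded if and only if
\[
\limsup_{n\to\infty}\frac1n\int_{s_0}^{s_0+n}\varphi_U>0 .
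\]
\end{lem}

\begin{proof}
(i) If the vorticity vanished identically, $v$ would be bounded and harmonic in $x$, and hence constant by \eqref{NS}. So $\Omega(s)\not\equiv0$ for some $s$. Let $s'\to-\infty$ in \eqref{maxp}. Since $\Omega$ is bounded, $\int_{s'}^s\varphi_U\ge|s'|-C$.

(ii) If $\curl v$ is bounded, then $\|\Omega(s)\|_{L^\infty}\lesssim e^{-s}$, and $\varphi_U\to0$ by \eqref{interp}. Conversely, suppose that the averages tend to zero. Then \eqref{maxp} gives $\|\Omega(s)\|_{L^\infty}\lesssim e^{-s/2}$. So $\varphi_U$ is integrable by \eqref{interp}, and a second use of \eqref{maxp} shows that $\curl v$ is bounded.
\end{proof}

Let $\theta$ denote the shift $(\theta U)(y,s)=U(y,s+1)$, and let
\[
F(U)=\int_0^1\varphi_U(s)\,ds .
\]
We use the topology of locally uniform convergence on $\R^3\times\R$.

\begin{lem}\label{lemhull}
Let $v$ satisfy {\rm(A1)} and {\rm(A2)}. Suppose that $v$ is either a non-constant bounded mild ancient solution, or a solution of \eqref{E} on $[t_0,0)$ with unbounded vorticity. Let $\cK$ be the set of limit points of $\theta^nU$, as $n\to-\infty$ in the first case and as $n\to+\infty$ in the second. Then:

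{\rm(i)} $\cK$ is compact and $\theta\cK=\cK$. Its elements solve \eqref{eqU} on $\R^3\times\R$ with $\nu=0$. They satisfy {\rm(A1)} and {\rm(A2)} uniformly, and also {\rm(A3)} if $v$ does.

{\rm(ii)} There is an ergodic $\theta$-invariant probability measure $\fm$ on $\cK$ with $\int F\,d\fm>0$.
\end{lem}

\begin{proof}
Extend $U$ to all $s\in\R$ so that it is independent of $s$ outside its original half line. By (A1), \eqref{kernel} and \eqref{eqU}, the field $\p_sU$ and its spatial derivatives are bounded on compact sets of $y$, uniformly in $s$. So the shifts of $U$ have compact closure, and convergence in this closure implies local convergence of all spatial derivatives. Formula \eqref{kernel} and dominated convergence let us pass to the limit in \eqref{eqU}. In the first case the viscosity $e^{\mu(s+n)}$ tends to zero. Conditions (A1) and (A2) pass to the limit. So does (A3), because the flows converge in $C^1_{\rm loc}$. This proves (i).

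By (A2), $F$ is continuous on the closure of the shifts. Consider the measures $\frac1n\sum_{k=1}^n\delta_{\theta^{\mp k}U}$, with the upper sign in the first case. By Lemma \ref{lemavg}, a subsequence converges weakly to an invariant probability measure on $\cK$ for which $F$ has positive integral. One of its ergodic components has the same property.
\end{proof}

\section{Energy estimates for the linearized equation}

In Sections 3 and 4, $\cK$ is a compact shift invariant set of Euler solutions as in Lemma \ref{lemhull}, on which (A1)--(A3) hold uniformly. Constants in this section do not depend on $U\in\cK$.

Let $X^m$ be the space of divergence free fields in $H^m(\R^3)$. If $\cK$ consists of axially symmetric fields, we let $X^m$ be the subspace of axially symmetric ones. All equations below preserve this subspace. For $\omega\in X^m$, let $V=\curl(-\Delta)^{-1}\omega$. Then
\begin{equation}\label{BS}
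\|\nabla V\|_{H^m}=\|\omega\|_{H^m},\quad \|V\|_{L^6}\lesssim\|\omega\|_{L^2},\quad \|V\|_{W^{1,\infty}}\lesssim\|\omega\|_{H^2}.
\end{equation}
The linearization of \eqref{eqO} with $\nu=0$ is
\begin{equation}\label{defL}
\cL\omega=\p_s\omega+\omega+W\cdot\nabla\omega-\omega\cdot\nabla U-\Omega\cdot\nabla V+V\cdot\nabla\Omega .
\end{equation}
The last three terms are bounded operators on $H^m$, and all derivatives of $W$ of positive order are bounded. Therefore $\cL\omega=f$ is well posed in $X^m$ in both directions of time. We write $S(s,s')$ for the solution operator of $\cL\omega=0$. It is uniformly bounded for $|s-s'|\le1$.

We first turn (A3) into a pointwise inequality. Let $D=\p_s+W\cdot\nabla$, and define $\kappa>0$ by $e^{\kappa\sigma_0}=4$.

\begin{lem}\label{lemG}
There are symmetric matrix fields $G(y,s)$ and $B(y,s)$, bounded with all their spatial derivatives, such that $G\ge cI$, $B\ge\kappa G$, and the operators $\cA=G^{ab}\p_a\p_b$ and $\cB=B^{ab}\p_a\p_b$ satisfy
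\begin{equation}\label{comm}
[D,\cA]=-\cB-(\cA U)\cdot\nabla .
\end{equation}
\end{lem}

\begin{proof}
For a covector $\xi$ at $(y,s)$, put $\xi(\sigma)=D\Phi_{s+\sigma,s}(y)^{-T}\xi$. It solves $\xi_a'=-\p_aW^b\xi_b$ along the trajectory. By (A3), $|\xi(\sigma_0)|\le|\xi|/2$. Define the quadratic forms
\[
G[\xi]=\int_0^{\sigma_0}e^{\kappa\sigma}|\xi(\sigma)|^2\,d\sigma,\qquad
B[\xi]=\kappa G[\xi]+|\xi|^2-4|\xi(\sigma_0)|^2 .
\]
The bounds follow from those on the derivatives of $W$. Differentiating $G[\xi]$ as $(y,s,\xi)$ moves with the flow, we find
\[
(DG^{ab})\xi_a\xi_b-2G^{ab}\p_aW^c\,\xi_c\xi_b=-B[\xi].
\]
The left hand side gives the second order part of $[D,\cA]$. The first order part is $-(\cA W)\cdot\nabla=-(\cA U)\cdot\nabla$.
\end{proof}

The operator $\cA$ acts on each component of a vector field. Set $E_j(s)=\|\cA^j\omega(s)\|_{L^2}^2$. By ellipticity,
\begin{equation}\label{equiv}
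\|\omega\|_{H^{2j}}^2\sim_jE_j+\|\omega\|_{L^2}^2 .
\end{equation}

\begin{lem}\label{lemhigh}
There is $j_0$, with $\kappa j_0\ge4$, such that for $j\ge j_0$ every solution of $\cL\omega=f$ in $X^{2j}$ satisfies
\begin{equation}\label{high}
E_j'\le-\kappa jE_j+C_j\|\omega\|_{L^2}^2+2(\cA^jf,\cA^j\omega).
\end{equation}
\end{lem}

\begin{proof}
By approximation we may assume that $\omega$ is smooth. Let $\mathcal R$ denote any quantity bounded by $C_j\|\omega\|_{H^{2j}}\|\omega\|_{H^{2j-1}}$. What matters is that the other constants do not depend on $j$.

By \eqref{comm}, $[D,\cA^j]$ equals $-j\cB\cA^{j-1}$ plus an operator of order $2j-1$ with bounded coefficients. Put $h=\cA^{j-1}\omega$. Applying $\cA^j$ to the equation and using $\dv W=3\gamma$, we get
\begin{align*}
\tfrac12E_j'={}&-j(\cB h,\cA h)+\beta E_j+(\cA^jf,\cA^j\omega)\\
&+\big(\cA^j(\omega\cdot\nabla U+\Omega\cdot\nabla V-V\cdot\nabla\Omega),\cA^j\omega\big)+\mathcal R .
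\end{align*}
Two integrations by parts and $B\ge\kappa G$ give
\begin{align*}
(\cB h,\cA h)&=\int B^{ab}G^{cd}\,\p_{ac}h\cdot\p_{bd}h+\mathcal R\\
&\ge\kappa\int G^{ab}G^{cd}\,\p_{ac}h\cdot\p_{bd}h+\mathcal R=\kappa E_j+\mathcal R .
\end{align*}
The term $\omega\cdot\nabla U$ contributes at most $\varphi_UE_j+\mathcal R$. The term $V\cdot\nabla\Omega$ contributes $\mathcal R$, by \eqref{BS} and the bounds on $\nabla\Omega$ in $W^{2j,3}\cap W^{2j,\infty}$.

For the remaining term, let $Z=\cA^jV$. Each of the three quantities
\[
\cA^j(\Omega\cdot\nabla V)-\Omega\cdot\nabla Z,\qquad \curl Z-\cA^j\omega,\qquad \dv Z
\]
involves only derivatives of $V$ of orders between $1$ and $2j$. Each is therefore bounded in $L^2$ by $C_j\|\omega\|_{H^{2j-1}}$. Since $\|\nabla Z\|_{L^2}^2=\|\curl Z\|_{L^2}^2+\|\dv Z\|_{L^2}^2$, the term $\Omega\cdot\nabla V$ contributes at most $\|\Omega\|_{L^\infty}E_j+\mathcal R$.

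Finally, interpolation and \eqref{equiv} give $|\mathcal R|\le E_j+C_j\|\omega\|_{L^2}^2$. Thus
\[
\tfrac12E_j'\le-(\kappa j-C_1)E_j+C_j\|\omega\|_{L^2}^2+(\cA^jf,\cA^j\omega),
\]
with $C_1$ independent of $j$. It suffices to take $\kappa j_0\ge\max\{2C_1,4\}$.
\end{proof}

We denote by $\|\cdot\|_{\rm ess}$ the distance to the compact operators.

\begin{lem}\label{lemess}
Let $m=2j$ with $j\ge j_0$. Then, on $X^m$,
\[
\|S(s,0)\|_{\rm ess}\le C_me^{\beta s},\qquad s\ge0 .
\]
\end{lem}

\begin{proof}
Let $\omega_n(0)$ tend weakly to zero in $X^m$, with norms at most $1$, and let $\omega_n(s)=S(s,0)\omega_n(0)$. For each $s$, the sequence $\omega_n(s)$ tends to zero weakly in $H^m$, hence strongly in $L^2_{\rm loc}$. We have
\[
\tfrac12\frac{d}{ds}\|\omega_n\|_{L^2}^2=\beta\|\omega_n\|_{L^2}^2+\int(\omega_n\cdot\nabla U+\Omega\cdot\nabla V_n-V_n\cdot\nabla\Omega)\cdot\omega_n\,dy .
\]
For fixed $s$, the part of the integral over $|y|\le R$ tends to zero as $n\to\infty$. The remaining part is at most
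\[
C\big(\|\nabla U(s)\|_{L^\infty(|y|>R)}+\|\nabla\Omega(s)\|_{L^3(|y|>R)}\big)\|\omega_n\|_{L^2}^2,
\]
which is small for large $R$. So the integral tends to zero for each $s$, and it is uniformly bounded on bounded time intervals. Consequently
\[
\limsup_{n\to\infty}\|\omega_n(s)\|_{L^2}\le e^{\beta s}.
\]
Insert this into \eqref{high}. Since $\kappa j\ge4>-2\beta$, Gronwall's inequality, Fatou's lemma and \eqref{equiv} give
\[
\limsup_{n\to\infty}\|\omega_n(s)\|_{H^m}\le C_me^{\beta s}.
\]
Now let $\Pi_n$ be finite rank orthogonal projections increasing to the identity. Any bounded sequence with $n$-th term in $\ker\Pi_n$ tends weakly to zero. Hence $\limsup_n\|S(s,0)(I-\Pi_n)\|\le C_me^{\beta s}$, which proves the lemma.
\end{proof}

\section{Ancient solutions of the linearized equation}

We use the following form of the multiplicative ergodic theorem, due to Lian and Lu \cite[Theorem 4.1]{LL}; see also \cite{GQ}.

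\begin{thm}\label{thmet}
Let $\theta$ be an invertible ergodic transformation of a probability space. Let $A(U)$ be a strongly measurable family of invertible operators on a separable Hilbert space $X$, with $A$ and $A^{-1}$ uniformly bounded. Let $A^n(U)$, $n\in\mathbb Z$, be the cocycle it generates, and suppose that
\[
\limsup_{n\to\infty}\frac1n\ln\|A^n(U)\|_{\rm ess}\le\beta\quad\text{a.e.}
\]
Then for each $\lam>\beta$ outside a countable set, there is almost everywhere an equivariant splitting $X=X_+(U)\oplus X_-(U)$, with $\dim X_+<\infty$, such that
\[
\limsup_{n\to\infty}\frac1n\ln\|A^n|_{X_-}\|<\lam,\qquad \limsup_{n\to\infty}\frac1n\ln\|A^{-n}|_{X_+}\|<-\lam .
\]
The associated projections $\Pi_\pm(U)$ are strongly measurable, and $\|\Pi_\pm(\theta^nU)\|$ grows subexponentially as $n\to\pm\infty$.
\end{thm}

Here $X_+$ is the sum of the Oseledets spaces with exponents greater than $\lam$, and it may be trivial.

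\begin{lem}\label{lemsolve}
Let $\fm$ be an ergodic probability measure on $\cK$. For $\fm$-almost every $U$ the following holds. Let $m\ge2j_0$ be even, let $\beta<\lam_1<\lam_2$, and let $f\in C((-\infty,0];X^m)$ satisfy $\|f(s)\|_{H^m}\le Ce^{\lam_2s}$. Then $\cL\omega=f$ has a solution $\omega\in C((-\infty,0];X^m)$ with
\[
\|\omega(s)\|_{H^m}\le C'e^{\lam_1s}.
\]
\end{lem}

\begin{proof}
Fix $m$, and let $A(U)=S(1,0)$ on $X^m$. If $U_n\to U$ in $\cK$, we may pass to the limit locally in \eqref{defL}. By uniqueness, $A(U_n)\omega_0\to A(U)\omega_0$ weakly for each $\omega_0$. Since $X^m$ is separable, $A$ is strongly measurable. By Lemma \ref{lemess}, Theorem \ref{thmet} applies. We use it for a countable dense set of admissible $\lam>\beta$, and discard one null set for all these $\lam$ and all $m$.

For such $\lam$, the quantities
\[
M_-(U)=1+\sup_{n\ge0}e^{-\lam n}\|A^n(U)|_{X_-}\|,\qquad M_+(U)=1+\sup_{n\ge0}e^{\lam n}\|A^{-n}(U)|_{X_+}\|
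\]
are finite almost everywhere. We claim that they grow subexponentially along almost every orbit. The bounds on $A^{\pm1}$ give
\[
M_-(U)\le CM_-(\theta U),\qquad M_+(U)\le CM_+(\theta^{-1}U).
\]
So if $h=\ln M_\pm$, then $h\circ\theta-h$ is bounded on one side. By the ergodic theorem, $h(\theta^nU)/n$ has a limit in $[-\infty,\infty]$ as $n\to+\infty$, and also as $n\to-\infty$. By Poincar\'e recurrence these limits are zero. This proves the claim.

Now choose $\lam\in(\lam_1,\lam_2)$ in the countable set, and $0<\epsilon<\lam_2-\lam$. For integers $k\le0$ put
\[
g_k=\int_{k-1}^kS(k,\sigma)f(\sigma)\,d\sigma,\qquad\text{so that}\quad\|g_k\|_{H^m}\lesssim e^{\lam_2k}.
\]
For integers $n\le0$ define
\[
\omega_n=\sum_{k\le n}S(n,k)\Pi_-(\theta^kU)g_k-\sum_{n<k\le0}S(n,k)\Pi_+(\theta^kU)g_k .
\]
By the claim, each term is bounded by $Ce^{\epsilon|k|}e^{\lam(n-k)}e^{\lam_2k}$. Hence the series converges and $\|\omega_n\|_{H^m}\lesssim e^{\lam n}$. Moreover $\omega_n=S(n,n-1)\omega_{n-1}+g_n$. Solving $\cL\omega=f$ on each interval $[n-1,n]$ with data $\omega_{n-1}$ gives the required solution.
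\end{proof}

\section{Proof of Theorem \ref{thmain}}

Fix $U\in\cK$ for which Lemma \ref{lemsolve} holds, and fix $\lam$ with
\[
\max\{\beta,0\}<\lam<\mu .
\]
From now on $\nu=e^{\mu s}$. The field $\Omega+\omega$, with velocity $U+V$, solves the viscous equation \eqref{eqO} if and only if
\[
\cN(\omega):=\cL\omega+Q(\omega,\omega)-\nu\Delta(\Omega+\omega)=0,
\]
where $Q(\omega_1,\omega_2)=V_1\cdot\nabla\omega_2-\omega_2\cdot\nabla V_1$. This field is divergence free, and \eqref{BS} gives
\begin{equation}\label{Qbound}
\|Q(\omega_1,\omega_2)\|_{H^k}\le C_k\|\omega_1\|_{H^{k+2}}\|\omega_2\|_{H^{k+2}}.
\end{equation}

\begin{lem}\label{lemapp}
For any integers $N,k\ge0$ there is $\omega^N\in C((-\infty,0];X^k)$ such that
\[
\|\omega^N(s)\|_{H^k}\le Ce^{\lam s},\qquad\|\cN(\omega^N)(s)\|_{H^k}\le Ce^{(N+1)\lam s}.
\]
\end{lem}

\begin{proof}
Choose an even integer $m\ge2N+\max\{k,2j_0\}$. For $0\le i\le N$ we construct $\omega^i$ such that, in $H^{m-2i}$,
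\[
\omega^i=O(e^{\lam s}),\qquad\cN(\omega^i)=O(e^{\lam_is})\quad\text{for some }\lam_i>(i+1)\lam .
\]
Take $\omega^0=0$. Then $\cN(0)=-\nu\Delta\Omega$, and (A1) allows $\lam_0=\mu$.

Given $\omega^i$, choose $\lam_i'\in((i+1)\lam,\lam_i)$. Since $\lam_i'>\beta$, Lemma \ref{lemsolve} provides a solution of $\cL\phi=-\cN(\omega^i)$ with $\phi=O(e^{\lam_i's})$ in $H^{m-2i}$. Set $\omega^{i+1}=\omega^i+\phi$. Then
\[
\cN(\omega^{i+1})=Q(\omega^i,\phi)+Q(\phi,\omega^i)+Q(\phi,\phi)-\nu\Delta\phi .
\]
By \eqref{Qbound}, this is $O(e^{(\lam_i'+\lam)s})$ in $H^{m-2i-2}$, which completes the induction.
\end{proof}

\begin{lem}\label{lemexact}
There are $s_1\le0$ and a solution of $\cN(\omega)=0$ on $(-\infty,s_1]$ such that
\begin{equation}\label{exact}
\|\omega(s)\|_{H^2}\le Ce^{\lam s},\qquad\sup_{s\le s_1}\|\omega(s)\|_{H^m}<\infty\quad\text{for every }m .
\end{equation}
\end{lem}

\begin{proof}
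{\it Step 1. A stability estimate.} Suppose that $\cN(\omega)=0$, and let $\zeta=\omega-\omega^N$. Then
\[
\cL\zeta+Q(\omega,\zeta)+Q(\zeta,\omega^N)-\nu\Delta\zeta=-\cN(\omega^N).
\]
Take the $H^2$ inner product with $\zeta$. The viscous term has a good sign, and the transport terms lose no derivative after integration by parts. As long as $\|\omega^N\|_{H^4}\le1$ and $\|\zeta\|_{H^2}\le1$, we obtain
\begin{equation}\label{stab}
\frac{d}{ds}\|\zeta\|_{H^2}\le K\|\zeta\|_{H^2}+\|\cN(\omega^N)\|_{H^2}.
\end{equation}
Here $K$ depends only on the constants in (A1), and not on $N$.

Put $\Lambda=K+\lam+1$. Choose $N$ with $(N+1)\lam\ge\Lambda$, choose $k\ge4+8\Lambda/\kappa$, and fix the corresponding $\omega^N$ from Lemma \ref{lemapp}.

{\it Step 2. Solutions starting at $s=-n$.} Let $P_n$ be the Fourier projection onto $|\xi|\le e^{\kappa n/8}$. Let $\omega_n$ solve $\cN(\omega_n)=0$ for $s\ge-n$, with
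\[
\omega_n(-n)=P_n\omega^N(-n).
\]
In the variables $(x,t)$ this is a parabolic system with smooth bounded coefficients and forcing in every $H^m$. So $\omega_n$ exists, and lies in every $X^m$, as long as its $H^2$ norm is finite.

By the choice of $k$, the initial value of $\zeta_n=\omega_n-\omega^N$ has $H^2$ norm at most $Ce^{-\Lambda n}$. Since $\Lambda>K$, inequality \eqref{stab} gives
\[
\|\zeta_n(s)\|_{H^2}\le Ce^{\Lambda s},
\]
with $C$ independent of $n$, as long as the two smallness conditions hold. Choose $s_1\le0$ such that $\|\omega^N\|_{H^4}\le1$ for $s\le s_1$ and $Ce^{\Lambda s_1}<1$. By continuity, $\omega_n$ exists on $[-n,s_1]$ and
\begin{equation}\label{H2n}
\|\omega_n(s)\|_{H^2}\le Ce^{\lam s}.
\end{equation}

{\it Step 3. Higher derivatives.} Let $j\ge j_0$. Apply Lemma \ref{lemhigh} to $\omega_n$ with
\[
f=\nu\Delta(\Omega+\omega_n)-Q(\omega_n,\omega_n).
\]
Since $\dv V_n=0$, the usual product and commutator estimates, together with \eqref{BS}, give
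\[
\big|(\cA^jQ(\omega_n,\omega_n),\cA^j\omega_n)\big|\le C_j\|\omega_n\|_{H^2}\|\omega_n\|_{H^{2j}}^2 .
\]
The commutator $[\cA^j,\Delta]$ has order $2j+1$. Integrating by parts once, we get
\begin{align*}
(\cA^j\Delta\omega_n,\cA^j\omega_n)&\le-\|\nabla\cA^j\omega_n\|_{L^2}^2+C_j\|\omega_n\|_{H^{2j}}\big(\|\nabla\cA^j\omega_n\|_{L^2}+\|\omega_n\|_{H^{2j}}\big)\\
&\le C_j\|\omega_n\|_{H^{2j}}^2 .
\end{align*}
Using \eqref{H2n}, \eqref{equiv} and $\nu\le e^{\lam s}$, we arrive at
\[
E_j'\le\big(-\kappa j+C_je^{\lam s}\big)E_j+C_j .
\]
The frequency cut-off gives $E_j(-n)\le C_je^{\kappa jn/2}$. As $e^{\lam s}$ is integrable on $(-\infty,0]$, it follows that
\begin{equation}\label{Ejn}
E_j(s)\le C_j\big(e^{-\kappa js}e^{-\kappa jn/2}+1\big),\qquad-n\le s\le s_1 .
\end{equation}

{\it Step 4. The limit.} By \eqref{H2n}, \eqref{Ejn} and the equation, a subsequence of $\omega_n$ converges locally uniformly, with all spatial derivatives, to a field $\omega$. At each time, $V_n$ is bounded in $L^6$ and converges locally to the velocity of $\omega$. Hence $\cN(\omega)=0$. Letting $n\to\infty$ in \eqref{H2n} and \eqref{Ejn} gives \eqref{exact}.
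\end{proof}

\begin{lem}\label{lemmild}
Let $\omega$ be given by Lemma \ref{lemexact}, and let $v$ correspond to $U+V$ through \eqref{sim}. Then $v$ is a bounded mild ancient solution of class $\cC_\gamma$ on some interval $(-\infty,t_0]$, and
\begin{equation}\label{close}
\|V(s)\|_{W^{1,\infty}}\le Ce^{\lam s}.
\end{equation}
\end{lem}

\begin{proof}
Estimate \eqref{close} follows from \eqref{BS}, and (A1) follows from \eqref{exact}. Since $\gamma\le1$, the field $v$ and its spatial derivatives are bounded for $t\le-e^{-s_1}$.

Write $v=v_E+w$, where $v_E$ is the Euler solution corresponding to $U$. By the vorticity equation, $\p_t\curl w$ is locally bounded in time with values in every $H^m$. In particular $\p_tw\in L^6$. By \eqref{E},
\[
\p_tv+\P\nabla\cdot(v\otimes v)-\Delta v=\p_tw+\P\nabla\cdot(v_E\otimes w+w\otimes v_E+w\otimes w)-\Delta v .
\]
The right hand side belongs to $L^6$. The left hand side has zero divergence and zero curl. So both vanish, and $v$ solves \eqref{NS}.

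Next, $\nabla V$ is uniformly small for very negative $s$, by \eqref{close}. On compact time intervals it is continuous with values in $H^2$, and so decays uniformly as $|y|\to\infty$. This gives (A2).

Finally, \eqref{close} and the bound on $\nabla^2U$ show that over a time $\sigma_0$ the differentials of the flows of $W+V$ and $W$ differ by $O(e^{\lam s})$, uniformly in $y$. For very negative $s$, the flow of $W+V$ thus expands all vectors by at least $\frac32$ over a time $\sigma_0$. So (A3) holds for it with $2\sigma_0$ in place of $\sigma_0$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{thmain}]
Assume either (a) or (b), and let $\cK$ and $\fm$ be given by Lemma \ref{lemhull}. By the ergodic theorem, we can choose $U\in\cK$ for which Lemma \ref{lemsolve} holds and
\begin{equation}\label{birk}
\lim_{n\to\infty}\frac1n\int_0^n\varphi_U=\lim_{n\to\infty}\frac1n\int_{-n}^0\varphi_U=\int F\,d\fm>0 .
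\end{equation}
The restriction of $U$ to $s\ge0$ is a solution of \eqref{E} of class $\cC_\gamma$ on $[-1,0)$. Its vorticity is unbounded by Lemma \ref{lemavg}(ii). So (b) holds.

Lemma \ref{lemmild} gives a bounded mild ancient solution of class $\cC_\gamma$ with profile $U+V$. By \eqref{birk}, $\varphi_U(s)$ does not tend to zero as $s\to-\infty$, whereas $\|\nabla V(s)\|_{L^\infty}$ does. Hence this solution is not constant, and (a) holds.

If the solution we started from is axially symmetric, then so are all elements of $\cK$. The whole construction then takes place in the axially symmetric subspaces $X^m$.
\end{proof}

\section{Self-similar and axially symmetric solutions}

\begin{proof}[Proof of Theorem \ref{thss}]
Conditions (A1) and (A2) are immediate. We check (A3), using the self-similar Bernoulli function as in \cite{CIV1}. The profile satisfies $(1-\gamma)U+W\cdot\nabla U+\nabla P=0$ for a smooth function $P$. Substituting $U=W-\gamma y$, we find that
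\begin{equation}\label{bern}
H=\tfrac12|W|^2+P-\tfrac12\gamma(1-\gamma)|y|^2\qquad\text{satisfies}\qquad W\cdot\nabla H=\mu|W|^2 .
\end{equation}
Choose $R$ so large that $|U|\le\gamma|y|/2$ and $|\nabla U|\le\gamma/2$ for $|y|\ge R$. Every backward trajectory of $W$ enters the closed ball $B_R$ and stays there. The zeros of $W$ lie in the interior of this ball and are nondegenerate, so there are finitely many. By \eqref{bern} and $\mu>0$, every backward trajectory converges to one of them. Each zero is a source, so the set of points which converge to it is open. Since $\R^3$ is connected, there is exactly one zero $y_*$.

There is an inner product for which $\nabla W$ is uniformly positive definite on a small ball $B_*\subset B_R$ of that inner product, centered at $y_*$. This ball is backward invariant. By compactness, there is $T$ such that every backward trajectory starting in $B_R$ lies in $B_*$ after time $T$. A forward trajectory therefore passes through at most three stages: it lies in $B_*$, then in $B_R\setminus B_*$ for a time at most $T$, and then outside $B_R$. Tangent vectors grow at a uniform exponential rate in the first and last stages, and shrink by at most a fixed factor in the second. Hence
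\[
|D\Phi_{s+\sigma,s}\,\xi|\ge ce^{c\sigma}|\xi|\qquad\text{for all }\sigma\ge0,
\]
for some $c>0$, and (A3) follows.

We may now take $\cK=\{U\}$, and let $\fm$ be the point mass at $U$. We may also increase $\lam$ so that $\lam>\max\{\beta,0\}$. Lemma \ref{lemmild} gives the solution $v$, and \eqref{close} is the stated estimate. Since $U$ is not constant, neither is $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thaxi}]
Suppose that $v$ is not constant, and let $\cK$ and $\fm$ be given by Lemma \ref{lemhull}. In the similarity variables,
\[
\Gamma=|t|^{2\gamma-1}(y_1U_2-y_2U_1).
\]
So by \eqref{Gsmall} every element of $\cK$ is axially symmetric without swirl. For such an element $\Omega=\Omega_\theta e_\theta$. Let $q=\Omega_\theta/\rho$, where $\rho=(y_1^2+y_2^2)^{1/2}$. Since $\Omega$ vanishes on the axis, $|q|\le\|\nabla\Omega\|_{L^\infty}$. Equation \eqref{eqO} with $\nu=0$ becomes
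\[
(\p_s+W\cdot\nabla)q=-(1+\gamma)q .
\]
As $q$ is bounded for all $s\in\R$, following the trajectories backward shows that $q\equiv0$. By \eqref{interp}, $F=0$ on $\cK$. This contradicts $\int F\,d\fm>0$. Thus $v$ is constant, and axial symmetry forces $v=ce_z$.
\end{proof}

\end{document}
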